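\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[The subballistic charged polymer]{Convergence of the one-dimensional annealed charged polymer to the Brownian taboo process throughout the subballistic phase}
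\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60F17, 60J55, 82D60}
\keywords{Charged polymer, collapsed phase, edge local times, Ray--Knight representation, taboo process}

\begin{document}

\begin{abstract}
We study the annealed charged polymer on $\Z$ at an arbitrary point of its subballistic phase, for an arbitrary charge distribution with exponential moments. We prove that a polymer with $n$ monomers fills an interval of length $(1+o(1))(3\pi^2n/\log n)^{1/3}$, and that the rescaled path converges to Brownian motion conditioned to stay in this interval. We also identify the joint limit law of the centre of the interval, the endpoint and the intermediate monomers, and the asymptotics of the logarithm of the partition function. This settles the one-dimensional case of a conjecture stated by Berger, den Hollander and Poisat. Earlier arguments required the logarithm of the single-site weight to be superadditive. We need only its order of decay and a spectral condition which characterizes the subballistic phase. The proof is based on surgery on the edge local times and on a diffusion approximation for the walk conditioned on them.
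\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Introduction}
The edge local times of simple random walk on $\Z$ form a Markov chain in the space variable \cite{Kni63}. This makes it possible to study polymers whose energy is a function of the local times by means of a transfer operator. The method is best suited to ballistic regimes. There the local times are of order one, and the top eigenvalue of the operator determines the free energy and the speed. This was carried out for the weakly self-avoiding walk in \cite{GdH93}, and for the annealed version of the charged polymer of Kantor and Kardar \cite{KK91} by Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CdHPP16}.

The charged polymer also has a second phase, in which attraction prevails. For this phase the results of \cite{CdHPP16} are on the linear scale: the speed is zero and satisfies a large deviation principle. The expected picture is much finer. In dimension $d\ge1$ the polymer should collapse to the scale $(n/\log n)^{1/(d+2)}$, and on this scale it should move like Brownian motion conditioned to stay in a ball with a deterministic radius and a random centre. A proof is sketched in \cite[Chapter 8]{dH09}. As Berger, den Hollander and Poisat \cite[Section 1.3]{BdHP18} point out, it needs a superadditivity property of the single-site weight. They verify this property for charges with a bounded density at sufficiently low temperature, and they conjecture that the scaling holds throughout the collapsed phase.

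In this paper we prove the conjecture for $d=1$, for all charge distributions and all the way to the critical curve. We make no claim for $d\ge2$.

\subsection{The annealed charged polymer}
Let $(S_i)_{i\ge0}$ be a simple random walk on $\Z$ with $S_0=0$, law $P$ and expectation $E$. Put $L_n(x)=\sum_{i=1}^n\ind{S_i=x}$. Given a weight $g:\Z_+\to(0,\infty)$ with $g(0)=1$, define
\begin{equation}\label{Pn}
 Z_n=E\Big[\prod_{x\in\Z}g(L_n(x))\Big],\qquad
 \frac{dP_n}{dP}=\frac1{Z_n}\prod_{x\in\Z}g(L_n(x)).
\end{equation}

The charged polymer corresponds to a particular weight. Let $(\omega_i)_{i\ge1}$ be i.i.d.\ charges with mean $0$, variance $1$ and $\E e^{t\omega_1}<\infty$ for all real $t$. For a bias $\delta\ge0$ and an inverse temperature $\beta>0$, the annealed polymer measure is the joint law of $(\omega,S)$ with density proportional to
\[
 \exp\Big(\delta\sum_{i=1}^n\omega_i-\beta\sum_{i,j=1}^n\omega_i\omega_j\ind{S_i=S_j}\Big).
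\]
Integrating out the charges shows that the law of $S$ is \eqref{Pn} with
\begin{equation}\label{gdb}
 g(\ell)=\E\big[e^{\delta\Omega_\ell-\beta\Omega_\ell^2}\big],\qquad \Omega_\ell=\omega_1+\dots+\omega_\ell .
\end{equation}
In this case $Z_n$ is the excess partition function, denoted $\mathbb Z_n^{*,\delta,\beta}$ in \cite{BdHP18}.

To any weight $g$ we associate the symmetric matrix
\[
 A(i,j)=g(i+j+1)\binom{i+j}{i}2^{-(i+j+1)},\qquad i,j\in\Z_+,
\]
and we write $\|A\|$ for its norm on $\ell^2(\Z_+)$. The phase diagram is known.

\begin{thm}[{\cite[Theorems 1.1--1.3]{CdHPP16}}]\label{th:phase}
Let $g$ be given by \eqref{gdb}. There is a continuous increasing function $\beta_c$ on $[0,\infty)$, with $\beta_c(0)=0$, such that the following hold.
\begin{enumerate}
\item If $0<\beta\le\beta_c(\delta)$, then $|S_n|/n$ converges in $P_n$-probability to a positive constant.
\item If $\beta>\beta_c(\delta)$, then $\|A\|<1$, and $S_n/n\to0$ in $P_n$-probability.
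\end{enumerate}
\end{thm}

The region $\beta>\beta_c(\delta)$ is the \emph{subballistic phase}. It is the interior of the collapsed phase of \cite{BdHP18}. Our proofs use only two properties of $g$.

\begin{asm}\label{asm}
\begin{enumerate}[(i)]
\item There are $a>0$ and $C<\infty$ such that $C^{-1}\ell^{-a}\le g(\ell)\le C\ell^{-a}$ for all $\ell\ge1$.
\item $\|A\|<1$.
\end{enumerate}
\end{asm}

\begin{lemma}\label{lem:g}
The weight \eqref{gdb} satisfies Assumption \ref{asm}(i) with $a=1/2$.
\end{lemma}

The short proof is in the Appendix. Thus Assumption \ref{asm} holds in the whole subballistic phase.

\begin{rem}
Since $g(\ell)\to0$, superadditivity of $\log g$ would force $g(\ell)<1$ for all $\ell\ge1$. Assumption \ref{asm} allows sites with moderate local time to be rewarded. It also requires no regularity of $g$. This matters already for $\pm1$ charges, where $\sqrt\ell\,g(\ell)$ has in general different limits along even and odd $\ell$.
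\end{rem}

\subsection{Main results}
Put
\[
 \alpha=\alpha_n=\Big(\frac n{\log n}\Big)^{1/3},\qquad
 r=\Big(\frac{3\pi^2}{2a}\Big)^{1/3},\qquad
 \varphi(u)=\sqrt{\frac2r}\,\cos\Big(\frac{\pi u}r\Big)\ind{|u|<r/2}.
\]
Both $\varphi^2$ and $\varphi_1:=\varphi/\int\varphi$ are probability densities.

\begin{defn}
The \emph{taboo process} is the diffusion on $(-r/2,r/2)$ with generator $\frac12\partial_u^2+(\varphi'/\varphi)\partial_u$. Equivalently, it is Brownian motion conditioned never to leave this interval \cite{Kni69}.
\end{defn}

The taboo process is recurrent and never reaches the boundary. Its law at time $t$ converges in total variation, as $t\to\infty$, to the invariant density $\varphi^2$.

Let $R_n$ be the number of sites in the interval $\{S_1,\dots,S_n\}$, and let $O_n$ be its midpoint. Time indices below are truncated to $[0,n]$.

\begin{thm}\label{main}
Under Assumption \ref{asm} the following hold as $n\to\infty$.
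\begin{enumerate}
\item $\log Z_n=-(ar+o(1))\,n^{1/3}(\log n)^{2/3}$.
\item In $P_n$-probability,
\[
 \frac{R_n}{\alpha}\to r\qquad\text{and}\qquad
 \sup_{x\in\Z}\Big|\frac\alpha nL_n(x)-\varphi^2\Big(\frac{x-O_n}\alpha\Big)\Big|\to0 .
\]
\item Let $0<t_1<\dots<t_k<1$. Under $P_n$, the $k+2$ processes, indexed by $u\ge0$,
\[
 \frac{S_{\fl{\alpha^2u}}-O_n}{\alpha},\qquad
 \frac{S_{\fl{nt_i}+\fl{\alpha^2u}}-O_n}{\alpha}\quad(1\le i\le k),\qquad
 \frac{S_{n-\fl{\alpha^2u}}-O_n}{\alpha}
\]
converge jointly in law, in the Skorokhod topology, to independent taboo processes. The first and the last have initial density $\varphi_1$. The others are stationary.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For every $\delta\ge0$ and $\beta>\beta_c(\delta)$, the annealed charged polymer satisfies Theorem \ref{main} with $a=1/2$ and $r=(3\pi^2)^{1/3}$. In particular, $(S_{\fl{\alpha^2u}}/\alpha)_{u\ge0}$ converges to Brownian motion started at $0$ and conditioned to stay in an interval of length $r$ whose centre has density $\varphi_1$. Moreover, $S_n/\alpha$ converges in law to the difference of two independent variables with density $\varphi_1$.
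\end{cor}

The limit does not depend on $\delta$, $\beta$ or the charge distribution.

\begin{rem}
In \cite{BdHP18} the path statement is written for $(S_{\fl{nt}}/\alpha)_{0\le t\le1}$. Part (3) gives all finite-dimensional limits of this process. Given the centre, its values at distinct times become independent, so it has no limit in Skorokhod space. The conditioned Brownian motion appears on the time scale $\alpha^2$.
\end{rem}

\begin{rem}
Assumption \ref{asm} also covers the annealed walk in an i.i.d.\ potential $V\ge0$ whose distribution function is of order $v^a$ as $v\downarrow0$. Here $g(\ell)=\E e^{-\ell V}$. We have $\|A\|\le g(1)<1$, because $\binom{i+j}i2^{-(i+j+1)}$ is a symmetric stochastic matrix.
\end{rem}

The closest earlier results concern purely attractive interactions.
\begin{enumerate}
\item For paths penalized by their range, the asymptotics of the partition function are due to Donsker and Varadhan \cite{DV79}. Convergence to a mixture of taboo processes was proved by Schmock \cite{Sch90} for the one-dimensional Wiener sausage. For confinement in the plane see \cite{Szn91,Bol94}.
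\item For i.i.d.\ potentials bounded on one side, Biskup and K\"onig \cite{BK01} obtained the asymptotics which correspond to part (1).
\item For the charged polymer, the sketch in \cite[Chapter 8]{dH09} applies when $\log g$ is superadditive; see \cite{BdHP18}.
\end{enumerate}
The standard upper bound for such models folds the path onto a torus, and superadditivity guarantees that folding does not decrease the weight. We do not fold. The transfer operator takes the place of this step.

\subsection{Ideas of the proof}
We describe a path by its numbers of edge crossings and its two endpoints. The weight of this \emph{profile} is a product of nearest-neighbour factors.

The condition $\|A\|<1$ survives if, at every site with a large local time, we remove almost all of the cost of that site. This gives one summability estimate, which is the only place where Assumption \ref{asm}(ii) is used. It shows that the square root of the profile nearly minimizes a Donsker--Varadhan functional.

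That information is too coarse to locate the ends of the polymer. It does not even exclude thin tails which are longer than the main droplet. To exclude them we cut off a tail, replace it by a short ramp, and return the missing monomers by inserting new sites. The outcome is that the sum of the reciprocals of the crossing numbers is tight.

Since $g$ may oscillate, we cannot change the local times at many sites without losing control of the weight. However, an endpoint can be moved by two sites without changing any site local time. The effect of this move on the weight is explicit and does not involve $g$. It leads to the density $\varphi_1$.

Finally, given its profile, the path is driven by independent urns. We prove a diffusion approximation for such a walk, show that the urns are depleted at a common rate, and restart the approximation at returns to the centre. Restarting a walk after controlling the environment that it has left behind is a device used for excited random walks in \cite{KMP22}.

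\subsection{Outline of the paper}
Section \ref{sec:prof} introduces profiles and proves the summability estimate. Section \ref{sec:shape} determines the macroscopic shape and proves part (1) of Theorem \ref{main}. Section \ref{sec:bdry} controls the thin parts of the polymer and proves part (2). Section \ref{sec:ends} finds the law of the endpoints, and Section \ref{sec:time} proves part (3). Two elementary estimates are deferred to the Appendix.

\subsection{Notation}
\begin{enumerate}[-]
\item $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The edge $\{x,x+1\}$ is called edge $x$.
\item $C$ is a finite positive constant which depends only on $g$ and may change from line to line. Further dependence is shown by subscripts. We write $p\asymp q$ if $C^{-1}q\le p\le Cq$.
\item $\chi=ar$. This is the minimum of $\pi^2/(2s^2)+2as/3$ over $s>0$, and it is attained only at $s=r$.
\item We often use that $n/\alpha^2=\alpha\log n$ and $n/\alpha=\alpha^2\log n$.
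\end{enumerate}

\section{Crossing profiles}\label{sec:prof}

\subsection{The weight of a profile}
Translate the path $(S_1,\dots,S_n)$ so that its range is $\{1,\dots,R\}$. Let $s$ and $f$ be its starting and final sites, which we call the \emph{marks}. Let $c_x$ be the number of crossings of edge $x$ in either direction. Then $c_x\ge1$ for $1\le x<R$, and $c_x=0$ otherwise. The number of visits to $x$ is
\begin{equation}\label{Lx}
 L_x=\tfrac12(c_{x-1}+c_x+j_x),\qquad j_x=\ind{x=s}+\ind{x=f}.
\end{equation}

A \emph{profile} is a triple $\Gamma=(c,s,f)$ of this form for which all the numbers \eqref{Lx} are integers. Equivalently, $c_x$ is odd exactly for the edges between $s$ and $f$. The \emph{size} of $\Gamma$ is $\sum_xL_x=1+\sum_xc_x$. Put
\[
 F(0)=1,\qquad F(c)=\fl{c/2}!\,\fl{(c-1)/2}!\quad(c\ge1).
\]
Then $F(c+1)/F(c)=\ceil{c/2}$ for $c\ge1$.

The next lemma is the form on a line of the BEST theorem \cite{AEdB51}. It is also equivalent to the description of the edge local times in \cite{Kni63}.

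\begin{lemma}\label{count}
The number of paths with profile $\Gamma$ is $\prod_{x=1}^R(L_x-1)!\big/\prod_{x=1}^{R-1}F(c_x)$. Choose one of them uniformly, and list at each site the directions of the successive departures. These lists are independent. The first $L_x-1$ entries at $x$ are in uniformly random order, and $c_x/2+O(1)$ of them point to the right.
\end{lemma}

\begin{proof}
Of the $c_x$ crossings of edge $x$, exactly $\ceil{c_x/2}$ are directed towards $f$. The list at $f$ has $L_f-1$ entries. The list at $x\ne f$ has $L_x$ entries, and the last one points towards $f$.

Conversely, take any lists with these properties and follow them from $s$. The walk can only stop at $f$, and only after all entries pointing into $f$ have been used. By induction on the distance from $f$, all lists are then exhausted. Hence paths correspond bijectively to orderings of the first $L_x-1$ entries at each site. Among these entries, edge $x$ accounts for $\fl{c_x/2}$ pointing away from $f$ and $\ceil{c_x/2}-1$ pointing towards $f$. Multiplying the binomial coefficients gives the formula.
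\end{proof}

Define the weight of a profile by
\begin{equation}\label{w}
 w(\Gamma)=\frac{\prod_{x=1}^R2^{-L_x}(L_x-1)!\,g(L_x)}{\prod_{x=1}^{R-1}F(c_x)}
 =\prod_{x=1}^RT_{j_x}(c_{x-1},c_x),
\end{equation}
where
\[
 T_j(c,c')=\frac{2^{-L}(L-1)!\,g(L)}{\sqrt{F(c)F(c')}},\qquad L=\frac{c+c'+j}2\in\N .
\]
Let $W_n$ be the total weight of the profiles of size $n$. Then $Z_n=2W_n$. Under $P_n$ the profile has law $w/W_n$, and given the profile the path is uniform. The weight is invariant under reflection and under exchange of the two marks.

For $0\le c\le c'$ set
\[
 I(c,c')=I(c',c)=\frac12\iint_{c<u<v<c'}\frac{du\,dv}{u+v}.
\]
We abbreviate $I_x=I(c_{x-1},c_x)$. The following estimates are proved in the Appendix.

\begin{lemma}\label{stirling}
Uniformly in $j\in\{0,1,2\}$ and in $c,c'\ge0$ with $L=(c+c'+j)/2\in\N$,
\begin{equation}\label{Tj}
 T_j(c,c')\asymp L^{(j-1)/2-a}\,e^{-I(c,c')}.
\end{equation}
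If $c\le m\le c'$, $y=\sqrt c$ and $y'=\sqrt{c'}>0$, then
\begin{equation}\label{Ibd}
 \frac18\Big(1+\frac y{y'}\Big)^2(y'-y)^2\le I(c,c')\le\frac12(y'-y)^2,
 \qquad I(c,m)+I(m,c')\le I(c,c').
\end{equation}
\end{lemma}

\subsection{The summability estimate}
A \emph{piece} $\Pi$ of length $m$ consists of numbers $c_1,\dots,c_{m-1}\ge1$ and $c_m\ge0$, together with positions in $\{1,\dots,m\}$ for none, one or both of the marks. With $c_0=0$, we require that $L_1,\dots,L_m$ are positive integers. Put
\[
 w(\Pi)=\prod_{x=1}^mT_{j_x}(c_{x-1},c_x),\qquad k(\Pi)=\sum_{x=1}^mc_x .
\]
The first $m$ sites of a profile form a piece. In particular a profile is a piece of length $R$.

\begin{lemma}\label{sum}
There is an $\eta>0$ with the following property. For each $\eps\in(0,1)$ there are $M_\eps$ and $C_\eps$ such that the function
\[
 \Phi_\eps(\Pi)=(1-\eps)\sum_{x:\,L_x>M_\eps}(a\log L_x+I_x)
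\]
satisfies, for all $m\ge1$ and $c\ge0$,
\[
 \sum_{\Pi\text{ of length }m,\ c_m=c}\frac{w(\Pi)\,e^{\Phi_\eps(\Pi)}}{1+k(\Pi)}\le C_\eps e^{-4\eta m}.
\]
\end{lemma}

\begin{proof}
Let $T(c,c')=T_0(c,c')$ when $c,c'\ge1$ have the same parity, and $T(c,c')=0$ otherwise. Directly from the definitions,
\[
 T(2i+1,2j+1)=A(i,j),\qquad
 T(2i,2j)=\sqrt{A(i-1,j)A(i,j-1)}\le\frac{A(i-1,j)+A(i,j-1)}2 .
\]
Hence $\|T\|\le\|A\|<1$.

Next let $B(c,c')=(1+c+c')^{-1/2}e^{-\eps I(c,c')}$ for $c,c'\ge0$. By \eqref{Ibd} we have $I(c,c')\ge(\sqrt{c'}-\sqrt c)^2/8$. Grouping the terms according to $\fl{\sqrt{c'}}$ shows that the symmetric matrix $B$ has bounded row sums. Therefore $\|B\|<\infty$.

Let $\tilde T_j$ be obtained from $T_j$ by multiplying the entries with $L>M$ by $e^{(1-\eps)(a\log L+I)}$, and define $\tilde T$ from $T$ in the same way. By \eqref{Tj}, entrywise,
\[
 \tilde T\le T+CM^{-\eps a}B,\qquad \tilde T_j\le CL^{j/2}B .
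\]
Choose $M=M_\eps$ so large that $\|\tilde T\|\le\rho:=(1+\|A\|)/2$.

Fix the positions of the marks, which can be done in at most $(m+1)^2$ ways. At the marked sites and at the sites $1$ and $m$, use the bound on $\tilde T_j$. The factors $L_x^{j_x/2}$ have product at most $1+k(\Pi)$. What remains of the sum is bounded by a constant times a matrix element of a product of $m$ operators. At most four of them equal $B$, and the others equal $\tilde T$. The whole sum is thus at most $C_\eps(m+1)^2\rho^m$. Any $\eta>0$ with $\rho<e^{-4\eta}$ will do.
\end{proof}

\section{The shape of the droplet}\label{sec:shape}

Put $\theta=\alpha/\log^2n$. For a profile of size $n$ and an integer $x_*$, write
\[
 v_x=\sqrt{\alpha c_x/n},\qquad \varphi_x=\varphi\big((x-x_*)/\alpha\big).
\]

\begin{prop}\label{shape}
Part (1) of Theorem \ref{main} holds. Moreover, there are sets $\cG_n$ of profiles with $P_n(\cG_n)\to1$, and a centre $x_*=x_*(\Gamma)$, such that uniformly over $\Gamma\in\cG_n$ and for each fixed $b\in(0,r/2)$,
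\begin{gather}
 \sup_{x\in\Z}|v_x-\varphi_x|\to0,\label{unif}\\
 \sum_{|x-x_*|\le b\alpha}\big|(v_{x+1}-v_x)-(\varphi_{x+1}-\varphi_x)\big|\to0,\label{grad}\\
 \#\{x:c_x>\theta^2\}\le(r+o(1))\alpha,\qquad R\le C\alpha\log n.\label{thick}
\end{gather}
\end{prop}

Since $\sum_xc_x=n-1$, it follows from \eqref{unif} that on $\cG_n$
\begin{equation}\label{tailmass}
 \frac1n\sum_{|x-x_*|>b\alpha}c_x\to\int_{|u|>b}\varphi^2(u)\,du .
\end{equation}

\begin{proof}
\emph{Step 1. The lower bound.} Simple random walk stays for $n$ steps in a centred interval of at most $r\alpha$ sites with probability $\exp(-(\pi^2/(2r^2)+o(1))n/\alpha^2)$. On this event, Assumption \ref{asm}(i) and the inequality between arithmetic and geometric means give
\[
 \prod_xg(L_n(x))\ge\big(C^{-1}(R_n/n)^a\big)^{R_n}\ge\exp\big(-(2ar/3+o(1))\alpha\log n\big).
\]
Thus $W_n\ge\exp(-(\chi+o(1))\alpha\log n)$.

\emph{Step 2. The good profiles.} By Lemma \ref{sum},
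\begin{equation}\label{master}
 \sum_{\Gamma\text{ of size }n}w(\Gamma)\,e^{\Phi_\eps(\Gamma)+\eta R}\le C_\eps n .
\end{equation}
Together with Step 1, this shows that $P_n(\Phi_\eps+\eta R>(\chi+\eps)\alpha\log n)\to0$ for each fixed $\eps$. Choose $\eps_n\to0$ so slowly that this remains true with $\eps=\eps_n$, and that $M_{\eps_n}$ and $C_{\eps_n}$ are at most $\log n$ for large $n$. Write $\Phi=\Phi_{\eps_n}$, and let $\cG_n$ consist of the profiles of size $n$ with
\[
 \Phi+\eta R\le(\chi+\eps_n)\alpha\log n .
\]
The bound on $R$ in \eqref{thick} is immediate. The rest of the argument is deterministic and applies to any sequence $\Gamma_n\in\cG_n$.

\emph{Step 3. Passage to the continuum.} Let $y_x=\sqrt{c_x}$ and $z_x=(y_x-\theta)_+$. Call a site $x$ \emph{thick} if $y_{x-1}\vee y_x>\theta$. At a thick site $L_x>\theta^2/2>M_{\eps_n}$, so $I_x\le C\alpha\log n$. By \eqref{Ibd}, $|y_x-y_{x-1}|\le C\sqrt{\alpha\log n}=o(\theta)$. Thus $y_x/y_{x-1}\to1$ uniformly over thick sites. Using \eqref{Ibd} again, we get at all thick sites
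\[
 I_x\ge(\tfrac12-o(1))(z_x-z_{x-1})^2,\qquad \log L_x\ge(\tfrac23-o(1))\log n .
\]

Let $\psi$ be the piecewise linear function with $\psi(x/\alpha)=z_x\sqrt{\alpha/n}$. The set $\{\psi>0\}$ has measure $\alpha^{-1}$ times the number of thick sites. Hence
\begin{equation}\label{energy}
 \chi+o(1)\ge\frac{\Phi}{\alpha\log n}\ge(1-o(1))\,\cE(\psi),\qquad
 \cE(\psi):=\frac12\int(\psi')^2+\frac{2a}3\,|\{\psi>0\}| .
\end{equation}
Also $\sum_x(y_x-z_x)^2\le R\theta^2=o(n)$ and $\sum_x(z_x-z_{x-1})^2=o(n)$. Since $\sum_x y_x^2=n-1$, it follows that $\int\psi^2\to1$.

\emph{Step 4. Stability.} Let $r_1$ be the length of a longest component of $\{\psi>0\}$, and let $r_2$ be the total length of the others. Wirtinger's inequality on each component gives
\[
 \cE(\psi)\ge\frac{\pi^2}{2r_1^2}\int\psi^2+\frac{2a}3(r_1+r_2)\ge\chi-o(1)+\frac{2a}3r_2 .
\]
Comparing with \eqref{energy}, we find
\[
 \frac{\Phi}{\alpha\log n}\to\chi,\qquad r_1\to r,\qquad r_2\to0,\qquad \int(\psi')^2\to\frac{\pi^2}{r^2}.
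\]
The first limit, \eqref{master} and $P_n(\cG_n)\to1$ give $W_n\le\exp(-(\chi-o(1))\alpha\log n)$. With Step 1 this proves part (1). The next two limits give the first bound in \eqref{thick}.

Outside the longest component, $\psi^2\le r_2\int(\psi')^2\to0$. So the longest component carries $L^2$ mass $1-o(1)$ and Dirichlet integral at most $\pi^2/r^2+o(1)$. Expand $\psi$ there in a sine series. The modes other than the first contribute $o(1)$ to the Dirichlet integral, and so do the other components. Let $x_*$ be an integer nearest to $\alpha$ times the midpoint of the longest component. Then $\psi(x_*/\alpha+\cdot)\to\varphi$ in $H^1(\R)$.

Since $\theta\sqrt{\alpha/n}\to0$, this gives \eqref{unif}. For $|x-x_*|\le b\alpha+1$ we have $z_x=y_x-\theta$, and \eqref{grad} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Boundary issues}\label{sec:bdry}

The aim of this section is the following statement.

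\begin{prop}\label{range}
Under $P_n$, $R/\alpha\to r$ in probability, and the variables $\sum_{x=1}^{R-1}1/c_x$ are tight.
\end{prop}

\subsection{Changing the number of monomers}
We have $g(\ell+1)\asymp g(\ell)$ for $\ell\ge0$. Adding one step to the walk in \eqref{Pn} therefore shows that
\begin{equation}\label{onestep}
 W_{n+1}\asymp W_n .
\end{equation}
For many steps we need a much better bound in one direction.

\begin{lemma}\label{insert}
For all large $n$ and all $0\le k\le n/2$,
\[
 W_{n-k}\le C(1+k)^{a+1/2}e^{Ck/\alpha^2}\,W_n .
\]
\end{lemma}

\begin{proof}
Let $k\ge1$, and let $\Gamma$ be a profile of size $N$ with $\max c>k$. Let $x$ be the first edge with $c_x>k$. Choose $m\in\{k,k+1\}$ with the parity of $c_{x-1}$, so that $c_{x-1}\le m\le c_x$. Split site $x$ into two sites joined by an edge with $m$ crossings, and give any marks of $x$ to the right one. The result is a profile $\Gamma'$ of size $N+m$.

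The new left site has local time of order $k$. The new right site and the old site both have local time of order $c_x$. By \eqref{Tj} and \eqref{Ibd},
\[
 \frac{w(\Gamma')}{w(\Gamma)}\ge C^{-1}k^{-a-1/2}\exp\big(I(c_{x-1},c_x)-I(c_{x-1},m)-I(m,c_x)\big)\ge C^{-1}k^{-a-1/2}.
\]
The map $\Gamma\mapsto\Gamma'$ is injective. Indeed, the size of $\Gamma'$ determines $m$. The new edge is the first one with more than $k$ crossings if $m=k+1$, and is the edge before that one if $m=k$. Using \eqref{onestep}, we obtain
\[
 W_N\,P_N(\max c>k)\le Ck^{a+1/2}\,W_{N+k}.
\]

By \eqref{unif}, this probability is at least $1/2$ when $n$ is large, $n/2\le N\le n$ and $k\le K_n:=\fl{n/(2r\alpha_n)}$. For general $k\le n/2$, go from $n-k$ to $n$ in at most $k/K_n$ steps of size $K_n$ and one smaller step. Each full step costs a factor at most $n^C$, and $K_n\asymp\alpha^2\log n$. The lemma follows.
\end{proof}

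\subsection{Thin edges}
For $\ell\ge1$ let $N_\ell=\#\{x:\ell/2<c_x\le\ell\}$.

\begin{lemma}\label{thin}
There is a constant $C_0$ such that, for all large $n$, all $1\le\ell\le2\theta^2$ and all $m\ge C_0\sqrt\ell\log(2\ell)$,
\[
 P_n(\cG_n,\ N_\ell\ge2m)\le Ce^{-\eta m}.
\]
\end{lemma}

\begin{proof}
At least $m$ of the edges counted by $N_\ell$ lie on the same side of $x_*$. By reflection it suffices to treat the left side.

\emph{Step 1. The piece to be removed.} Let $x\le x_*$ be the rightmost edge on the left side which is counted by $N_\ell$, and let $\Pi$ be the piece formed by the sites $1,\dots,x$. Write $k=k(\Pi)$. Since $v_x=o(1)$, \eqref{unif} gives $\varphi_x=o(1)$. The function $\varphi$ is nondecreasing on $(-\infty,0]$, so $\varphi_i=o(1)$ for all $i\le x$. By \eqref{unif} and \eqref{tailmass}, the piece satisfies
\begin{equation}\label{piece}
 x\ge m,\qquad 1\le c_x\le\ell,\qquad \frac{m\ell}2\le k\le\frac n2,\qquad
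 \max_{i\le x}L_i\le\zeta_n\alpha^2\log n ,
\end{equation}
where $\zeta_n\to0$ is deterministic. We shall bound the total weight of the profiles that begin with such a piece.

\emph{Step 2. Replacement by a ramp.} Fix $\Pi$ satisfying \eqref{piece}, and let $J=\ceil{\sqrt{c_x}}$. Define a piece $\Pi'$ of length $J$ as follows. Put $c'_J=c_x$. For $1\le i<J$, let $c'_i\in\{i^2,i^2+1\}$ have the parity of $c_x$. Place on the first site the marks that belong to $\Pi$. Their number has the parity of $c_x$, so $\Pi'$ is indeed a piece.

Its local times are at most $\ell+1$, and $|\sqrt{c'_i}-\sqrt{c'_{i-1}}|\le2$. Lemma \ref{stirling} gives
\[
 w(\Pi')\ge\exp\big(-C\sqrt\ell\log(2\ell)\big).
\]
Moreover $k(\Pi')\le2\ell^{3/2}\le k$ if $C_0$ is large.

Replacing $\Pi$ by $\Pi'$ maps the profiles of size $n$ that begin with $\Pi$ injectively to profiles of size $n-k+k(\Pi')$. It multiplies their weights by $w(\Pi')/w(\Pi)$. By Lemma \ref{insert},
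\begin{equation}\label{begins}
 P_n(\Gamma\text{ begins with }\Pi)\le e^{C\sqrt\ell\log(2\ell)}\,w(\Pi)\,(1+k)^{a+1/2}e^{Ck/\alpha^2}.
\end{equation}

\emph{Step 3. Summation.} We use Lemma \ref{sum} with $\eps=1/2$, and write $M=M_{1/2}$.

First, $k\le2\sum_{i\le x}L_i$. Let $n$ be large. If $L_i\le\alpha$, then $2CL_i/\alpha^2\le\eta$. If $L_i>\alpha$, then $L_i>M$, and \eqref{piece} gives $2CL_i/\alpha^2\le2C\zeta_n\log n\le\frac a2\log L_i$. Hence
\[
 e^{Ck/\alpha^2}\le\exp\Big(\eta x+\frac a2\sum_{i\le x:\,L_i>M}\log L_i\Big).
\]
Second, by the Cauchy--Schwarz inequality and \eqref{Ibd},
\[
 k\le x\max_{i\le x}c_i\le x^2\sum_{i\le x}(\sqrt{c_i}-\sqrt{c_{i-1}})^2\le x^2\Big(2Mx+8\sum_{i\le x:\,L_i>M}I_i\Big).
\]
Therefore
\[
 (1+k)^{a+3/2}\le C\exp\Big(\eta x+\frac12\sum_{i\le x:\,L_i>M}I_i\Big).
\]
These two bounds together give $(1+k)^{a+1/2}e^{Ck/\alpha^2}\le Ce^{2\eta x+\Phi_{1/2}(\Pi)}/(1+k)$. Now sum \eqref{begins} over $\Pi$, using Lemma \ref{sum} for each $x\ge m$ and each value $c_x\le\ell$. The result is at most
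\[
 C\ell\exp\big(C\sqrt\ell\log(2\ell)-2\eta m\big).
\]
This is at most $Ce^{-\eta m}$ if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
Apply Lemma \ref{thin} with $m=K\sqrt\ell\log(2\ell)$ to every power of two $\ell\le2\theta^2$. The sum of the resulting bounds tends to $0$ as $K\to\infty$, uniformly in $n$. Suppose that $\Gamma\in\cG_n$ and that $N_\ell<2K\sqrt\ell\log(2\ell)$ for all these $\ell$. Then
\[
 \#\{x:1\le c_x\le\theta^2\}\le CK\theta\log n=o(\alpha),\qquad
 \sum_{x=1}^{R-1}\frac1{c_x}\le CK+\frac R{\theta^2}.
\]
By \eqref{thick}, $R\le(r+o(1))\alpha$, and the last term above is $o(1)$. The bound $R\ge(r-o(1))\alpha$ follows from \eqref{unif}.
\end{proof}

We now shrink $\cG_n$, keeping $P_n(\cG_n)\to1$, so that $R/\alpha\to r$ uniformly on $\cG_n$. By \eqref{unif}, the range contains $[x_*-b\alpha,x_*+b\alpha]$ for each $b<r/2$ and all large $n$. Hence $x_*=R/2+o(\alpha)$. A shift of $x_*$ by $o(\alpha)$ does not affect \eqref{unif}, \eqref{grad} or \eqref{tailmass}. From now on we therefore take $x_*=\fl{R/2}$. In view of \eqref{Lx}, part (2) of Theorem \ref{main} is proved.

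\section{The endpoints}\label{sec:ends}

\begin{prop}\label{ends}
Under $P_n$, the pair $\big((s-x_*)/\alpha,(f-x_*)/\alpha\big)$ converges in law to a pair of independent variables with density $\varphi_1$.
\end{prop}

The proof rests on the following move. Suppose that $s+2\le R$ and $c_{s+1}\ge2$. Let $\sigma\Gamma$ be obtained from $\Gamma$ by adding one crossing to edge $s$, removing one from edge $s+1$, and moving the starting mark to $s+2$. By \eqref{Lx}, \emph{no site local time changes}, whatever the position of $f$. So $\sigma\Gamma$ is a profile of the same size, and \eqref{w} gives
\[
 \frac{w(\sigma\Gamma)}{w(\Gamma)}=\frac{\fl{c_{s+1}/2}}{\ceil{c_s/2}}.
\]
Successive moves involve disjoint pairs of edges. Thus, if $c_s,\dots,c_{s+2p-1}$ are all at least $2$,
\begin{equation}\label{move}
 \log\frac{w(\sigma^p\Gamma)}{w(\Gamma)}=\sum_{i=0}^{p-1}\log\frac{c_{s+2i+1}}{c_{s+2i}}+O\Big(\sum_{x=s}^{s+2p-1}\frac1{c_x}\Big).
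\end{equation}

Near the boundary we have no control on the first sum. We get around this by using both parities of the starting site, which makes the sum telescope.

\begin{lemma}\label{tight}
$\displaystyle\lim_{\eps\to0}\limsup_{n\to\infty}P_n(s\le\eps\alpha)=0$.
\end{lemma}

\begin{proof}
Fix $K\in\N$ and $\eps<r/5$. Let $\mathcal B$ be the set of profiles in $\cG_n$ with $s\le\eps\alpha$ and $\sum1/c_x\le K$. By Proposition \ref{range}, it suffices to show that $P_n(\mathcal B)\le C_K\eps$ for large $n$.

\emph{Step 1.} In a profile from $\mathcal B$, replace every $c_x=1$ by $3$. There are at most $K$ such edges, and $F(3)=F(1)$. By \eqref{w} the weight decreases by at most a factor $C^K$. The new profile has at most $4K$ edges with $c_x=3$, so the map is at most $2^{4K}$-to-one. Let $\mathcal B'$ be its image. Then
\[
 w(\mathcal B)\le C_Kw(\mathcal B').
\]
Profiles in $\mathcal B'$ have all $c_x\ge2$ for $1\le x<R$, have size between $n$ and $n+2K$, and still satisfy \eqref{unif} and $\sum1/c_x\le K$.

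\emph{Step 2.} For $\Gamma\in\mathcal B'$, let $\Gamma^+$ be obtained by adding one crossing to edge $s$ and moving the starting mark to $s+1$. Only the local time at $s+1$ changes, and it increases by one. Since $L_{s+1}\ge\ceil{c_s/2}$,
\[
 \frac{w(\Gamma^+)}{w(\Gamma)}=\frac{L_{s+1}}{2\ceil{c_s/2}}\,\frac{g(L_{s+1}+1)}{g(L_{s+1})}\ge C^{-1}.
\]
Apply \eqref{move} to $\Gamma$ and to $\Gamma^+$ and add. The two main sums combine to $\log(c_{s+2p}/c_s)$, so
\[
 w(\sigma^p\Gamma)\,w(\sigma^p\Gamma^+)\ge C^{-1}e^{-CK}\,\frac{c_{s+2p}}{c_s}\,w(\Gamma)^2 .
\]
There are at least $\alpha/C$ values of $p\ge1$ with $|s+2p-x_*|\le r\alpha/4$. For each of them, $c_{s+2p}/c_s\ge C^{-1}$ by \eqref{unif}, and therefore
\[
 w(\Gamma)\le C_K\big(w(\sigma^p\Gamma)+w(\sigma^p\Gamma^+)\big).
\]

\emph{Step 3.} Sum this inequality over $\Gamma\in\mathcal B'$ and over these values of $p$. The pair $(\Gamma,p)$ can be recovered from $\sigma^p\Gamma$ and the original position $s$. The same is true of $\sigma^p\Gamma^+$. So each profile appears at most $2\eps\alpha$ times on the right. By \eqref{onestep},
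\[
 \alpha\,w(\mathcal B')\le C_K\,\eps\alpha\sum_{i=0}^{2K+1}W_{n+i}\le C_K\,\eps\alpha\,W_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
For $b<r/2$ let $B=[x_*-b\alpha,x_*+b\alpha]$. By Lemma \ref{tight}, the symmetries of $w$ and Proposition \ref{range},
\begin{equation}\label{inB}
 \lim_{b\uparrow r/2}\liminf_{n\to\infty}P_n(\cG_n,\ s\in B,\ f\in B)=1 .
\end{equation}

Divide the profiles of size $n$ into classes according to the sequence $(L_x)$ and the parity of $s$. A class determines $R$, and hence $x_*$ and $B$. It also determines the parity of $f$, since $f-s\equiv n-1\pmod 2$. By \eqref{Lx}, a member of a class is determined by $(s,f)$.

Consider a class that contains a profile $\Gamma_0\in\cG_n$ with both marks in $B$. Apply to $\Gamma_0$ the move $\sigma$, the same move for the mark $f$, and their inverses. In this way we reach every pair $(s,f)\in B^2$ with the right parities. The crossing numbers in $B$ are of order $\alpha^2\log n$ and change by at most $2$. So the error term in \eqref{move} is $o(1)$, and up to another $o(1)$ we may evaluate the main term with the crossing numbers of $\Gamma_0$.

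On $B$ the function $\varphi_x$ is bounded away from zero. By \eqref{unif} and \eqref{grad},
\[
 \sum_{x\in B}\Big|\log\frac{v_{x+1}}{v_x}-\log\frac{\varphi_{x+1}}{\varphi_x}\Big|\to0 .
\]
As $\log\varphi$ is smooth on $[-b,b]$, we get, uniformly for $x$ and $x+2p$ in $B$,
\[
 \sum_{i=0}^{p-1}\log\frac{c_{x+2i+1}}{c_{x+2i}}
 =2\sum_{i=0}^{p-1}\log\frac{\varphi_{x+2i+1}}{\varphi_{x+2i}}+o(1)
 =\log\frac{\varphi_{x+2p}}{\varphi_x}+o(1).
\]
Thus, within the class and for $(s,f)\in B^2$, the weight equals $(1+o(1))\varphi_s\varphi_f$ times a constant. The error is uniform over such classes.

Conditionally on such a class and on $(s,f)\in B^2$, the rescaled marks therefore converge to independent variables with density proportional to $\varphi$ on $[-b,b]$. Let $b\uparrow r/2$ and use \eqref{inB}.
\end{proof}

\section{Time control and the proof of Theorem \ref{main}}\label{sec:time}

From now on we condition on the profile, so that the path is uniform and $g$ plays no further role. We measure positions from $x_*$, and keep the letter $S$ for the shifted path. Constants may depend on a fixed $b<r/2$.

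\subsection{Diffusion approximation}

\begin{lemma}\label{DA}
Consider any sequence of profiles, placed on $\Z$, such that $s/\alpha\to u_0\in(-r/2,r/2)$. Suppose that for some $\lambda>0$ and every $b<r/2$,
\[
 \max_{|x|\le b\alpha}\Big|\frac{\alpha c_x}n-\lambda\varphi^2(x/\alpha)\Big|\to0 .
\]
Let $S$ be a uniform path with this profile. Then $(S_{1+\fl{\alpha^2u}}/\alpha)_{u\ge0}$ converges in law to the taboo process started at $u_0$.
\end{lemma}

\begin{proof}
Fix $b\in(|u_0|,r/2)$ and a time horizon $N=O(\alpha^2)$. For $|x|\le b\alpha$ the local time $L_x$ is of order $\alpha^2\log n$, so $N=o(L_x)$. Let $p_x$ be the proportion of right steps among the first $L_x-1$ entries of the list at $x$, and let $\rho_x(k)$ be the number of right steps among the first $k$. By Lemma \ref{count},
\begin{equation}\label{px}
 p_x=\frac{c_x}{c_{x-1}+c_x}+O(1/L_x).
\end{equation}

Hoeffding's inequality for sampling without replacement \cite{Hoe63} states that $|\rho_x(k)-kp_x|\ge t$ has probability at most $2e^{-2t^2/k}$. Hence, with probability tending to one,
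\[
 |\rho_x(k)-kp_x|\le\sqrt{N\log n}\qquad\text{for all }|x|\le b\alpha,\ k\le N .
\]
Stop the walk when it leaves $[-b\alpha,b\alpha]$, when this bound fails for the entries used so far, or at time $N$. Before it is stopped, a walk at $x$ that has made $k$ earlier departures from $x$ steps to the right with conditional probability
\[
 p_x-\frac{\rho_x(k)-kp_x}{L_x-1-k}=\frac{c_x}{c_{x-1}+c_x}+O\Big(\frac1{\alpha\sqrt{\log n}}\Big).
\]

Define $H$ by $H(0)=0$ and $H(x+1)-H(x)=\lambda n/(\alpha^2c_x)$. Put $h(u)=\int_0^u\varphi^{-2}$. Then $H(x)-h(x/\alpha)\to0$ uniformly for $|x|\le b\alpha$. The function $H$ is harmonic for the walk that steps right with probability $c_x/(c_{x-1}+c_x)$. So the increments of $H(S)$ are $O(1/\alpha)$, have conditional mean $o(\alpha^{-2})$, and have conditional second moment $(1+o(1))\alpha^{-2}\varphi^{-4}(S/\alpha)$.

By the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK86}, $H(S_{1+\fl{\alpha^2u}})$ converges, up to the exit from compact intervals, to the solution of
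\[
 dY=\varphi^{-2}(h^{-1}(Y))\,dB,\qquad Y(0)=h(u_0),
\]
where $B$ is a Brownian motion. The map $h$ is the scale function of the taboo process and sends $(-r/2,r/2)$ onto $\R$. Thus $h^{-1}(Y)$ is the taboo process. It does not reach the boundary, so we may let $b\uparrow r/2$.
\end{proof}

For the rest of the section we fix a sequence $\Gamma_n\in\cG_n$ for which $s/\alpha$ and $f/\alpha$ converge to points of $(-r/2,r/2)$. All probabilities are conditional on $\Gamma_n$.

\subsection{The profile left by the walk}
Let $c_x(m)$ be the number of crossings of edge $x$ by $(S_1,\dots,S_m)$.

\begin{lemma}\label{deplete}
For every $b<r/2$, in probability,
\[
 \max_{m\le n}\ \max_{|x|\le b\alpha}\Big|\frac{c_x(m)}{c_x}-\frac mn\Big|\to0 .
\]
\end{lemma}

\begin{proof}
Let $|x|\le b\alpha$. The sequence $(\rho_x(k)-kp_x)/(L_x-1-k)$ is a martingale, and $\rho_x(k)$ has variance at most $k/4$. Apply Doob's inequality to the first half of the list, and to the reversed second half. This shows that $\max_k|\rho_x(k)-kp_x|$ has expectation at most $C\sqrt{L_x}$. By \eqref{px}, the variable
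\[
 D_x=\max_k\Big|\frac{\rho_x(k)}{c_x}-\frac{k-\rho_x(k)}{c_{x-1}}\Big|
\]
has expectation at most $C/\sqrt{L_x}\le C/(\alpha\sqrt{\log n})$. Hence $\sum_{|x|\le b\alpha}D_x\to0$ in $L^1$.

At any time, the numbers of crossings of an edge in the two directions differ by at most one. Therefore, for all $m$,
\[
 \Big|\frac{c_x(m)}{c_x}-\frac{c_{x-1}(m)}{c_{x-1}}\Big|\le2D_x+\frac C{\alpha^2\log n}.
\]
Summing over $x$, we see that $c_x(m)/c_x-c_0(m)/c_0\to0$ in probability, uniformly in $m$ and $|x|\le b\alpha$. This holds for every $b<r/2$. Since $\sum_xc_x(m)=m-1$, it follows from \eqref{tailmass}, on letting $b\uparrow r/2$, that $c_0(m)/c_0-m/n\to0$ uniformly in $m$.
\end{proof}

Given the path up to a stopping time $\tau$, the remainder is uniform among the paths from $S_\tau$ to $f$ with crossing numbers $c_x-c_x(\tau)$. Lemmas \ref{DA} and \ref{deplete}, applied along subsequences, give the following.

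\begin{cor}\label{restart}
Fix $\eps>0$ and $b<r/2$, and let $\tau=\tau_n$ be stopping times. On the event $\{\tau\le(1-\eps)n,\ |S_\tau|\le b\alpha\}$, consider the conditional law of $(S_{\tau+\fl{\alpha^2u}}/\alpha)_{u\ge0}$ given the past. Its Prokhorov distance from the law of the taboo process started at $S_\tau/\alpha$ tends to zero in probability.
\end{cor}

\subsection{Returns to the centre}
To use the corollary at a prescribed time, we must know that the walk is not then trapped near the boundary.

\begin{lemma}\label{return}
If $m=m_n$ satisfies $m/n\to t\in(0,1)$, then the probability that $S$ does not visit $0$ during $[m,m+K\alpha^2]$ tends to zero as first $n\to\infty$ and then $K\to\infty$.
\end{lemma}

\begin{proof}
Cut the path at its visits to $0$ into an initial part, a sequence of excursions, and a final part. By Lemma \ref{DA}, applied to the path and to its time reversal, the initial and final parts have length $O(\alpha^2)$ in probability. So we need to bound the probability that $m$ lies in an excursion longer than $K\alpha^2$.

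\emph{Step 1. A uniformly chosen time.} Let $m'$ be uniform on $\{1,\dots,n\}$ and independent of the path. By \eqref{unif}, the law of $S_{m'}/\alpha$ converges to the density $\varphi^2$. By Corollary \ref{restart}, the waiting time from $m'$ until the next visit to $0$, divided by $\alpha^2$, converges in law to the hitting time $\tau_0$ of $0$ by the stationary taboo process. Note that $0<\tau_0<\infty$ almost surely.

Let $\Lambda_K$ be the fraction of time spent in excursions longer than $K\alpha^2$. For at least half of the times in such an excursion, the waiting time is at least $K\alpha^2/3$. Hence
\begin{equation}\label{long}
 \limsup_{n\to\infty}E[\Lambda_K]\le2P(\tau_0\ge K/3).
\end{equation}
Similarly, the expected fraction of time spent in excursions shorter than $\kappa\alpha^2$ is at most $P(\tau_0\le\kappa)+o(1)$.

Given $\eps>0$, we can therefore choose $\kappa>0$ and $K_0$ such that, with probability at least $1-\eps-o(1)$, half of the time is spent in excursions of duration between $\kappa\alpha^2$ and $K_0\alpha^2$. Call an excursion \emph{substantial} if its duration is at least $\kappa\alpha^2$. On this event the number $q$ of substantial excursions satisfies
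\begin{equation}\label{q}
 q\ge\frac n{2K_0\alpha^2}.
\end{equation}

\emph{Step 2. The prescribed time.} Condition on the initial part, the final part and the unordered collection of excursions. Permuting the excursions does not change the profile, so their order is uniform. Generate it by independent labels, uniform on $[0,1]$.

Fix an excursion of duration $D\ge\kappa\alpha^2$. Let $\vartheta(u)$ be the duration of the initial part plus the total duration of the \emph{other} excursions with labels at most $u$. The probability that the fixed excursion covers $m$ is at most the expected length of the interval
\[
 \{u\in[0,1]:\ m-D\le\vartheta(u)\le m\}.
\]
This interval starts at a stopping time for the process that reveals the other labels in increasing order. It ends at the latest when $\fl{D/(\kappa\alpha^2)}+1$ further labels of substantial excursions have appeared.

Let $q_u$ be the number of labels of other substantial excursions that exceed $u$. The conditional expected distance from $u$ to the next such label, or to $1$ if there is none, equals $(1-u)/(q_u+1)$. Since $q_u$ decreases by one at rate $q_u/(1-u)$, this process has zero drift while $q_u\ge1$ and negative drift afterwards. It is thus a supermartingale, with initial value $1/q$. By optional stopping, each of the successive gaps has expected length at most $1/q$. On the event \eqref{q}, the fixed excursion therefore covers $m$ with probability at most
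\[
 \frac{2D}{\kappa\alpha^2q}\le\frac{4K_0}\kappa\,\frac Dn .
\]

Sum over the excursions longer than $K\alpha^2$, where $K\ge\kappa$. The probability in the lemma is at most $\eps+(4K_0/\kappa)E[\Lambda_K]+o(1)$. Now use \eqref{long}, let $K\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) were proved in Sections \ref{sec:shape} and \ref{sec:bdry}. For part (3), Proposition \ref{ends} reduces the problem to the following claim. Along every sequence $\Gamma_n$ as above, the $k+2$ processes converge to independent taboo processes. The first starts at $\lim s/\alpha$, the last starts at $\lim f/\alpha$, and the others are stationary. It suffices to prove this on a bounded interval of rescaled time. We treat the processes in chronological order.

The first process is covered by Lemma \ref{DA}.

For the process at time $\fl{nt_i}$, let $\tau$ be the first visit to $0$ after time $\fl{nt_i}-2\ceil{K\alpha^2}$. For large $n$, the earlier processes are determined by the path up to $\tau$. By Lemma \ref{return},
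\[
 K\le\frac{\fl{nt_i}-\tau}{\alpha^2}\le2K+1
\]
outside an event whose probability vanishes as $n\to\infty$ and then $K\to\infty$. By Corollary \ref{restart}, given the path up to $\tau$, its continuation is asymptotically a taboo process started at $0$. We observe that process after a time at least $K$, when its law is close to the stationary one. Letting $K\to\infty$, we conclude that the process at time $\fl{nt_i}$ converges to the stationary taboo process, independently of the earlier ones.

Finally, fix $t'\in(t_k,1)$, or any $t'\in(0,1)$ if $k=0$, and condition on the path up to time $\fl{nt'}$. The time reversal of the remainder starts at $f$ and is uniform given its profile. By Lemma \ref{deplete}, this profile satisfies the hypothesis of Lemma \ref{DA}, in probability, with $\lambda=1-t'$. So the last process converges to the taboo process started at $\lim f/\alpha$, independently of all the others.
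\end{proof}

Corollary \ref{cor:main} follows from Theorem \ref{main}, Theorem \ref{th:phase} and Lemma \ref{lem:g}, since $S_0=0$ and $\varphi_1$ is even.

\appendix
\section{Two elementary estimates}

\begin{proof}[Proof of Lemma \ref{lem:g}]
By the Berry--Esseen theorem, the probability that $\Omega_\ell$ lies in a given interval differs from the corresponding probability for a centred Gaussian variable of variance $\ell$ by at most $C_1\ell^{-1/2}$. Here $C_1$ depends only on the law of the charges.

Each unit interval therefore has probability at most $C\ell^{-1/2}$. The suprema of $e^{\delta u-\beta u^2}$ over the intervals $[i,i+1]$, $i\in\Z$, are summable. This gives the upper bound.

For the lower bound, fix $K$ with $2K/\sqrt{2\pi}>C_1+1$. For large $\ell$, the event $|\Omega_\ell|\le K$ has probability at least $\ell^{-1/2}$. On this event the integrand in \eqref{gdb} is at least $e^{-\delta K-\beta K^2}$. The finitely many remaining values of $g$ are positive.
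\end{proof}

\begin{proof}[Proof of Lemma \ref{stirling}]
We use the convention $0^0=1$. Stirling's formula gives, uniformly for $c\ge0$,
\[
 \sqrt{F(c)}\asymp(c/2)^{c/2}e^{-c/2}.
\]
With $\ell=(c+c')/2=L-j/2$, it also gives $(L-1)!\asymp\ell^\ell e^{-\ell}L^{(j-1)/2}$. Hence \eqref{Tj} holds with
\[
 \frac c2\log\frac{2c}{c+c'}+\frac{c'}2\log\frac{2c'}{c+c'}
\]
in place of $I(c,c')$. This expression vanishes at $c'=c$, and its derivative in $c'$ is $\frac12\log\frac{2c'}{c+c'}$. The double integral defining $I$ has the same two properties, so the two agree.

The first two inequalities in \eqref{Ibd} follow by integrating $1/(2c')\le1/(u+v)\le1/(2\sqrt{uv})$. The last one holds because the triangles defining $I(c,m)$ and $I(m,c')$ are disjoint subsets of the triangle defining $I(c,c')$.
\end{proof}

\end{document}
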